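# Affine vanishing in synthetic algebraic geometry without cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherubini, Coquand and Hutzler proved from three axioms that weakly quasi-coherent modules on a synthetic affine scheme have no first cohomology. We give a shorter proof, directly from the axioms, which also covers every positive degree. One choice lemma, containing no module theory, does all the gluing. In degree one, we obtain a section of a torsor as the zero of an affine map of slope 1. Each higher degree follows at once from the previous one. We use no Čech cochains, no localization of modules of sections and no exact sequences.

## 1. Introduction

Cherubini, Coquand and Hutzler [CCH], building on Kock and on Blechschmidt [Ble], develop algebraic geometry in homotopy type theory from three axioms, recalled in §2. They define cohomology using Eilenberg–MacLane spaces, and they introduce Zariski local choice in order to compute it. Their main cohomological theorem, [CCH, Theorem 7.3.6], is the case $n=1$ of the following.

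**Theorem.** *Assume (Loc), (SQC) and (Z-choice). Let $X=\operatorname{Spec}A$ be an affine scheme, and let $(M_x)_{x:X}$ be a family of weakly quasi-coherent $R$-modules. Then*
$$H^n(X,M)=0\qquad\text{for all } n\ge 1 .$$

Here $n$ ranges over the natural numbers of the type theory. The construction of a model of the axioms is a separate question, not treated here. For it see Coquand, Höfer and Sattler [CHS], who also correct the original construction.

### Previous proofs

The proof in [CCH] has four steps.

1. Functions from affine schemes to $\mathbb N$ are bounded.
2. Localization commutes with taking sections, so that $M(X)_f\cong M(D(f))$.
3. The Čech complex of a module is exact in degree one, by a calculation with fractions.
4. Local sections of a torsor are corrected by a coboundary and glued.

The authors remark that the same approach works in degree two, and they refer to a manuscript of Blechschmidt, Cherubini and Wärn [BCW] for all degrees. I did not have its current version at hand. As I recall it, it starts from the degree-one theorem and shifts dimension, using long exact sequences and closure properties of weakly quasi-coherent modules, in the spirit of Kempf's classical proof [Kem].

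Williams [Wil, §§6–7] derives a vanishing theorem for constant weakly quasi-coherent coefficients from a descent property. He works from different axioms, in an ambient universe where affine schemes satisfy full choice.

### What is new

The statement of the theorem is known. The contribution is its proof, which makes two changes.

* **Slopes replace cocycles (§4).** A section of a torsor $T$ over $D(f)$ gives a *global* affine map $T\to M$ of slope $f^k$. Slopes add, so a partition of unity gives a map of slope 1. Its zero is a global section. The local sections of $T$ are never compared with one another.
* **One choice lemma serves all degrees (§3).** It glues only two open sets at a time, so it needs no coherence conditions and applies to arbitrary types. It produces the affine maps in degree one, and it is also the entire induction step (§5).

The ingredients have precedents. Lemma 1 is [CCH, Theorem 3.3.3], with its proof condensed. Lemma 2 is the standard description of disjunction as a join; see [Rij]. Showing that the "good" elements $f$ form an ideal is Quillen's patching device [Qui]. Reduction to two open sets is familiar from Brown–Gersten [BG] and Asok–Hoyois–Wendt [AHW]. Corollary 4 is a form of the classical fact that sections over an affine scheme commute with filtered colimits, which also underlies [CCH, Lemma 7.1.2]. Maps with a slope come from the universal vector space of an affine space [Ber, Chapter 3]. Everything we need from these sources is proved below.

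## 2. Setting

We work in homotopy type theory [UF]. "There exists", "or" and "inhabited" are propositionally truncated. When proving a proposition, we may pick witnesses of finitely many existence statements.

For a family of types $P$ on $X$ and a subset $U\subseteq X$, the type of *sections* over $U$ is
$$\Gamma(U,P)=\prod_{x:U}P(x).$$

**Axioms.** Fix a commutative ring $R$. An *affine scheme* is a type $\operatorname{Spec}A=\operatorname{Hom}_{R\text{-alg}}(A,R)$, where $A$ is a finitely presented $R$-algebra. For $f:A$ and $x:\operatorname{Spec}A$, write $f(x)$ for $x(f)$, and put
$$D(f)=\{x\mid f(x)\text{ is invertible}\}.$$
The axioms of [CCH] are the following.

* **(Loc)** In $R$ we have $1\neq0$, and if $r+r'$ is invertible then $r$ or $r'$ is invertible.
* **(SQC)** For every finitely presented $A$, evaluation $A\to R^{\operatorname{Spec}A}$ is bijective.
* **(Z-choice)** For every family $P$ of inhabited types on $\operatorname{Spec}A$, there exist $f_1,\dots,f_d$ generating the unit ideal of $A$, together with a section of $P$ over each $D(f_i)$.

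The subset $D(f)\simeq\operatorname{Spec}A[z]/(zf-1)$ is again an affine scheme, and $D(fg)=D(f)\cap D(g)$. By (Loc),
$$D(0)=\emptyset,\qquad D(f+g)\subseteq D(f)\cup D(g).$$

**Coefficients.** Write $\operatorname{inv}(r)$ for the proposition that $r$ is invertible. An $R$-module $N$ is *weakly quasi-coherent* if, for every $r:R$, the canonical map $N_r\to N^{\operatorname{inv}(r)}$ is bijective. Its surjectivity and injectivity say, respectively:

* **(W1)** If an element $u$ of $N$ is defined whenever $r$ is invertible, then there exist $k:\mathbb N$ and $m:N$ such that $m=r^ku$ whenever $r$ is invertible.
* **(W2)** If $m:N$ is zero whenever $r$ is invertible, then there exists $l:\mathbb N$ with $r^lm=0$.

**Cohomology.** Licata and Finster [LF] assign to each abelian group $G$ pointed connected types $(K(G,n),*)$ for $n\geq1$. These come with a group isomorphism $\Omega K(G,1)\cong G$ and equivalences $\Omega K(G,n+1)\simeq K(G,n)$. For a family $F$ of abelian groups on $X$, one defines
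$$H^n(X,F)=\Big\|\prod_{x:X}K(F_x,n)\Big\|_0 .$$
By function extensionality, this group vanishes exactly when, for every $c:\prod_xK(F_x,n)$, there exists a section of the family $x\mapsto(c(x)=*)$.

## 3. The choice lemma

**Lemma 1.** *Every function $k:\operatorname{Spec}B\to\mathbb N$ on an affine scheme is bounded.*

*Proof.* We have $\operatorname{Spec}B[z]\simeq\operatorname{Spec}B\times R$. By (SQC), the function $(y,r)\mapsto r^{k(y)}$ is therefore given by a polynomial $\sum_{i\le e}b_iz^i$ over $B$. For each $y$, the polynomials $z^{k(y)}$ and $\sum_{i\le e}b_i(y)z^i$ take the same values on $R$, so they are equal by (SQC) for $R[z]$. If $k(y)>e$, comparing coefficients gives $1=0$. Hence $k(y)\le e$. ∎

**Lemma 2.** *Let $P$ be any family of types. Sections of $P$ over subsets $U$ and $V$, with an identification of their restrictions to $U\cap V$, give a section over $U\cup V$.*

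*Proof.* For each $x$, the data give a map $W_x\to P(x)$, where $W_x$ is the pushout of the propositions
$$U(x)\leftarrow U(x)\times V(x)\to V(x).$$
If $U(x)$ holds, the right arrow is an equivalence, so $W_x\simeq U(x)$ is contractible. The same holds symmetrically for $V(x)$. Contractibility is a proposition, so $W_x$ is contractible for every $x$ in $U\cup V$. Evaluate the map at its centre. ∎

A *sequence* over $X$ consists of families of types $P_k$, for $k:\mathbb N$, with maps $P_k(x)\to P_{k+1}(x)$. If $p$ is an element or a section at stage $k$, write $p^{+l}$ for its image at stage $k+l$. Call $p$ and $q$ *eventually equal* if there exists $l$ with $p^{+l}=q^{+l}$.

**Lemma 3 (choice lemma).** *Let $(P_k)$ be a sequence over an affine scheme $X=\operatorname{Spec}A$. Suppose that*

*(a) for every $x$, some $P_k(x)$ is inhabited;*

*(b) for all $f:A$ and all $k$, any two elements of $\Gamma(D(f),P_k)$ are eventually equal.*

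*Then some $\Gamma(X,P_k)$ is inhabited.*

*Proof.* Put
$$J=\{f:A\mid \text{some }\Gamma(D(f),P_k)\text{ is inhabited}\}.$$
Since $D(1)=X$, we must show that $1\in J$.

First, $J$ is an ideal. It contains $0$ because $D(0)=\emptyset$, and it is closed under multiples because $D(af)\subseteq D(f)$. Given $f,g\in J$, pick sections over $D(f)$ and $D(g)$ and move them to a common stage. By (b), their restrictions to $D(fg)$ can be identified at some later stage. Lemma 2 gives a section over $D(f)\cup D(g)$, which contains $D(f+g)$. So $f+g\in J$.

By (a), we can apply (Z-choice) to the family $\sum_kP_k(x)$. We obtain $f_1,\dots,f_d$ generating the unit ideal, functions $k_i:D(f_i)\to\mathbb N$, and elements $p_i(x):P_{k_i(x)}(x)$ for $x:D(f_i)$. By Lemma 1, $k_i$ has a bound $e_i$. Moving each $p_i(x)$ to stage $e_i$ shows that $f_i\in J$. Hence $1\in J$. ∎

For sets, the second hypothesis can be checked point by point.

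**Corollary 4.** *If all the $P_k(x)$ are sets, then Lemma 3 holds with (b) replaced by*

*(b′) for all $x$ and $k$, any two elements of $P_k(x)$ are eventually equal.*

*Proof.* We deduce (b). Given $p,q:\Gamma(D(f),P_k)$, consider the sequence
$$Q_l(x)=\big(p(x)^{+l}=q(x)^{+l}\big)$$
over the affine scheme $D(f)$. It satisfies (a) by (b′). It satisfies (b) because the $Q_l(x)$ are propositions. By Lemma 3, some $Q_l$ has a section, which means that $p^{+l}=q^{+l}$. ∎

## 4. Degree one

Let $N$ be an $R$-module. An *$N$-torsor* is an inhabited set $T$ with a free and transitive action of $N$. For $t,t':T$, write $t'-t$ for the element of $N$ carrying $t$ to $t'$. Say that a map $\varphi:T\to N$ has *slope* $r:R$ if
$$\varphi(t')=\varphi(t)+r\,(t'-t)\qquad\text{for all }t,t':T.$$
This formula has three immediate consequences.

* If each $\varphi_i$ has slope $r_i$, then $\sum a_i\varphi_i$ has slope $\sum a_ir_i$.
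* A map of slope $0$ is constant.
* A map of slope $1$ has exactly one zero. Indeed, this is a proposition, so we may pick $t:T$. Then $\varphi(t')=0$ if and only if $t'-t=-\varphi(t)$.

Now let $X$ and $M$ be as in the theorem.

**Proposition 5.** *Let $T$ be a family of $M_x$-torsors on $X$, with a section $s$ over $D(f)$. Then there exist $k$ and a family of maps $\varphi_x:T_x\to M_x$ of slope $f(x)^k$, defined for all $x:X$.*

The idea is to extend the map $t\mapsto f^k\,(t-s)$ to the points where $s$ is not defined.

*Proof.* For $x:X$ write $r=f(x)$, so that $s(x)$ is defined whenever $r$ is invertible. Define the set
$$P_k(x)=\{\varphi:T_x\to M_x\text{ of slope }r^k\mid \varphi(s(x))=0\text{ whenever }r\text{ is invertible}\}.$$
Multiplication by $r$ maps $P_k(x)$ to $P_{k+1}(x)$. By Corollary 4, it suffices to check (a) and (b′) at each $x$. Both are propositions, so we may pick $t:T_x$.

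(a) By (W1), there are $k$ and $m:M_x$ with $m=r^k\,(t-s(x))$ whenever $r$ is invertible. Then the map $t'\mapsto m+r^k\,(t'-t)$ belongs to $P_k(x)$.

(b′) Let $\varphi,\psi:P_k(x)$. Their difference has slope $0$, so it is constant, with value $m=\varphi(t)-\psi(t)$. Whenever $r$ is invertible, evaluating at $s(x)$ gives $m=0$. By (W2), $r^lm=0$ for some $l$. Thus $r^l\varphi=r^l\psi$. ∎

**Proof of the theorem for $n=1$.** Let $c:\prod_xK(M_x,1)$. The type $T_x=(c(x)=*)$ is inhabited, and concatenation of paths makes it a torsor under $\Omega K(M_x,1)\cong M_x$. We must show that there exists a section of $T$.

By (Z-choice), $T$ has sections over $D(f_1),\dots,D(f_d)$, where $\sum b_if_i=1$ for some $b_i:A$. Proposition 5 gives global families $\varphi_{i,x}:T_x\to M_x$ of slope $f_i(x)^{k_i}$. Raising $\sum b_if_i=1$ to the power $1+\sum k_i$ gives $a_i:A$ with $\sum a_if_i^{k_i}=1$. Hence
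$$\varphi_x=\sum_i a_i(x)\,\varphi_{i,x}$$
has slope $1$ for every $x$. Sending $x$ to the unique zero of $\varphi_x$ defines a section of $T$. ∎

## 5. Higher degrees

The induction step needs neither a module structure nor quasi-coherence.

**Proposition 6.** *Let $F$ be any family of abelian groups on an affine scheme $X=\operatorname{Spec}A$, and let $n\geq1$. If $H^n(D(f),F)=0$ for all $f:A$, then $H^{n+1}(X,F)=0$.*

*Proof.* Given $c:\prod_xK(F_x,n+1)$, apply Lemma 3 to the constant sequence $P(x)=(c(x)=*)$. Condition (a) holds because $K(F_x,n+1)$ is connected. For (b), let $p,q:\Gamma(D(f),P)$. Concatenation with the inverse of $p(x)$ identifies $P(x)$ with $\Omega K(F_x,n+1)\simeq K(F_x,n)$. Therefore
$$\|\Gamma(D(f),P)\|_0\simeq H^n(D(f),F)=0,$$
so there exists an identification $p=q$. ∎

**Proof of the theorem.** Use induction on $n$, for all $X$ and $M$ at once. The base case is §4. Since every $D(f)$ is affine, Proposition 6 is the induction step. ∎

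## 6. Comparison with the original proof

Sections 3–5 contain the whole argument from the axioms. The table shows what becomes of each ingredient in [CCH].

| Ingredient in [CCH] | Here |
|---|---|
| Boundedness (3.3.1–3.3.3) | Lemma 1 |
| Uniform bounds for upward closed predicates (3.3.4) | A special case of Lemma 3 |
| Gluing over a whole cover by Kraus's factorization theorem, with a version for each truncation level (1.2.2, 1.2.3) | One pushout for two subsets, valid for all types |
| The isomorphisms $M(X)_f\cong\prod_x(M_x)_{f(x)}$ and $M(U)_f\cong M(D(f))$ (7.1.2–7.1.4, 7.1.8) | Replaced by Corollary 4 and the two pointwise checks in Proposition 5 |
| Exactness of the Čech complex in degree one (7.3.5) | Not needed |
| Correcting and gluing the local sections of the torsor (proof of 7.3.6) | Not needed |
| Higher degrees, deferred to [BCW] | Proposition 6 |

A compactness argument is still present, but it is made once, in Lemma 3, and involves no fractions. The only remaining commutative algebra in the vanishing argument is that powers of generators of the unit ideal again generate it. Each half of weak quasi-coherence is used once, at a single point, and (SQC) is used only in Lemma 1.
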